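\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\lrm}{lrm}
\DeclareMathOperator{\rlm}{rlm}
\DeclareMathOperator{\fix}{fix}
\newcommand{\si}{\sigma}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Bubble sort and the inversion polynomial\\ of $321$-avoiding permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the recursion of Cheng, Elizalde,
Kasraoui, and Sagan for $321$-avoiding permutations counted by inversions and
left-right maxima. It rests on a single lemma about one pass of bubble sort.
Their refinement by fixed points and their Stieltjes-type continued fraction
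follow in a few more lines.
\end{abstract}

\section{Introduction}
\label{intro}

The purpose of this note is to simplify the proof of a recursion which was
conjectured by Dokos, Dwyer, Johnson, Sagan, and Selsor~\cite{ddjss} and
established, with an extra parameter, by Cheng, Elizalde, Kasraoui, and
Sagan~\cite{ceks}. We begin with the notation needed to state it.

Let $\si=a_1\ldots a_n$ be a permutation of $[n]=\{1,\ldots,n\}$. It {\em avoids
$321$} if it has no decreasing subsequence of length three, and $\Av_n(321)$ is
the set of all such $\si$. An {\em inversion} is a pair of entries in which the
larger stands to the left of the smaller. An entry is a {\em left-right maximum}
if it exceeds everything to its left. Write $\inv\si$ and $\lrm\si$ for the
numbers of inversions and of left-right maxima, and put
$$
I_n(q,t)=\sum_{\si\in\Av_n(321)} q^{\inv\si}t^{\lrm\si}.
$$
The empty permutation gives $I_0(q,t)=1$.

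\begin{thm}[Cheng, Elizalde, Kasraoui, and Sagan~\cite{ceks}]
\label{main}
For $n\ge1$,
$$
I_n(q,t)=tI_{n-1}(q,t)+\sum_{k=0}^{n-2}q^{k+1}I_k(q,t)I_{n-k-1}(q,t).
$$
\end{thm}

There are three proofs in~\cite{ceks}, and each of them translates the problem
into one about lattice paths. The first needs a characterization of the possible
positions and values of the left-right maxima, an encoding by $2$-Motzkin paths,
the Catalan enumeration of both families, and an induction relating inversions to
area. The second passes through polyominoes and two theorems of F\"urlinger and
Hofbauer. The third combines another Motzkin encoding with Flajolet's theorem on
continued fractions. Mansour and Shattuck~\cite{ms} later reproved the case $t=1$
using the scanning-elements algorithm. The proof below works with the
permutations themselves. It uses no encoding, no induction, and no quoted result,
and the inversions are counted simply by watching them disappear.

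Its ingredients have a history. The bijection in Lemma~\ref{bubble} is the
inverse of the map $\beta$ of Claesson and Kitaev~\cite{ck} (see
also~\cite{cksw}). They describe $\beta$ as an insertion followed by a cyclic
shift of certain entries, and use it to generate $321$-avoiding permutations
recursively; the inversion number is not among the statistics they follow. The
effect of a pass of bubble sort on inversions is
classical~\cite[Section 5.2.2]{knuth}. Its description by left-right maxima
appears in Albert et al.~\cite{aabcd}, and Bouvel, Cioni, and Ferrari~\cite{bcf}
determine all the preimages of any permutation. Finally, up to a change of
variables, our equation~\eqref{key} is the one that Blanco and
Petersen~\cite{bp} found for Dyck paths counted by area and rank. What we add is
the observation that $\beta^{-1}$ is a pass of bubble sort, so that \eqref{key}
can be read directly from the permutations, and Theorem~\ref{main} is that
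equation used twice.

Section~\ref{proof} contains the entire proof. In Section~\ref{more}, which is
not needed for Theorem~\ref{main}, we recover two further results
of~\cite{ceks} and put the argument in bijective form.

\section{A proof of Theorem~\ref{main} using bubble sort}
\label{proof}

Call an entry of $\si$ a {\em right-left minimum} if it is smaller than
everything to its right, and let $\rlm\si$ count these entries. By considering
the middle term of a decreasing subsequence of length three, we see that
\begin{equation}
\label{middle}
\text{$\si$ avoids $321$ $\iff$ each entry is a left-right maximum or a
right-left minimum.}
\end{equation}
A nonempty permutation is {\em indecomposable} if none of its nonempty proper
prefixes is a permutation of a set $[j]$. Let $\Ind_n$ be the set of
indecomposable elements of $\Av_n(321)$.

Given $\si\in\Ind_{n+1}$, write
\begin{equation}
\label{sigma}
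\si=m_1w_1\;m_2w_2\;\ldots\;m_kw_k,
\end{equation}
where $m_1<\dots<m_k=n+1$ are the left-right maxima and the $w_i$ are possibly
empty words. A pass of bubble sort moves each $m_i$ to the other side of $w_i$.
Doing this and erasing the final entry $n+1$, we obtain
\begin{equation}
\label{tau}
\tau=B(\si)=w_1m_1\;w_2m_2\;\ldots\;w_{k-1}m_{k-1}\;w_k.
\end{equation}
For example, with the $m_i$ in boldface,
$B(\mathbf{3}1\mathbf{5}\mathbf{6}2\mathbf{8}47)
=1\mathbf{3}\mathbf{5}2\mathbf{6}47$.

\begin{lem}
\label{bubble}
For $n\ge0$, the map $B$ is a bijection from $\Ind_{n+1}$ to $\Av_n(321)$. If
$\tau=B(\si)$, then
$$
\inv\si=\inv\tau+\rlm\tau
\qquad\text{and}\qquad
\lrm\si=n+1-\rlm\tau.
$$
\end{lem}

\begin{proof}
The letters of $w_i$ are smaller than $m_i$. So passing from $\si$ to $\tau$
destroys one inversion for each letter of $w_1\ldots w_k$ and creates none. Hence
$\tau$ avoids $321$, and these letters, which are right-left minima of $\si$
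by~\eqref{middle}, are right-left minima of $\tau$. On the other hand, if $i<k$
then $m_i$ is the largest entry of the proper prefix $m_1w_1\ldots m_iw_i$. As
$\si$ is indecomposable, some smaller entry follows this prefix, and it still
follows $m_i$ in $\tau$. Thus
\begin{equation}
\label{recover}
\text{$m_1,\ldots,m_{k-1}$ are exactly the entries of $\tau$ which are not
right-left minima.}
\end{equation}
This gives both formulas, and shows that $\tau$ determines $\si$.

Now take any $\tau\in\Av_n(321)$. Factor it as in~\eqref{tau} according to the
rule~\eqref{recover}, put $m_k=n+1$, and define $\si$ by~\eqref{sigma}.
By~\eqref{middle}, the $m_i$ are left-right maxima of $\tau m_k$. So they
increase and $m_i$ exceeds the letters of $w_i$, which makes them precisely the
left-right maxima of $\si$. The word $w_1\ldots w_k$ also increases, so $\si$
avoids $321$. If a nonempty proper prefix of $\si$ were a permutation of some
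$[j]$, then the next entry would be a left-right maximum, so the prefix would be
$m_1w_1\ldots m_iw_i$ with $1\le i<k$. But then $m_i$ would be a right-left
minimum of $\tau$, contrary to its choice. Hence $\si\in\Ind_{n+1}$ and
$B(\si)=\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Give $\si\in\Av_n(321)$ the weight $q^{\inv\si}x^{\lrm\si}y^{n-\lrm\si}$, and let
$F(x,y)$ be the formal sum of these weights over all $n\ge0$. By the lemma, the
weight of $\si\in\Ind_{n+1}$ in terms of $\tau=B(\si)$ is
$$
x\cdot q^{\inv\tau}(qy)^{\rlm\tau}x^{n-\rlm\tau}.
$$
The involution $R(a_1\ldots a_n)=(n+1-a_n)\ldots(n+1-a_1)$ of $\Av_n(321)$
preserves $\inv$ and exchanges $\rlm$ with $\lrm$. So the indecomposable
$321$-avoiding permutations have total weight $xF(qy,x)$.

Every nonempty permutation consists, in a unique way, of an indecomposable
permutation of some $[j]$ followed by an arbitrary permutation with its entries
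increased by $j$. No inversion joins the two parts. So the whole avoids $321$
exactly when both parts do, and their weights multiply. Therefore
\begin{equation}
\label{key}
F(x,y)=1+xF(qy,x)F(x,y).
\end{equation}

Abbreviate $F=F(x,y)$, $G=F(qy,x)$, and $H=F(qx,qy)$. Equation~\eqref{key}, and
the same equation with $(x,y)$ replaced by $(qy,x)$, read
$$
F-1=xGF\qquad\text{and}\qquad G=1+qyHG.
$$
Multiplying the second by $xF$ and using the first gives
$$
F-1=xF+qyH(F-1).
$$
Set $x=tz$ and $y=z$, so that $F=\sum_n I_n(q,t)z^n$ and
$H=\sum_k q^kI_k(q,t)z^k$. Comparing coefficients of $z^n$ gives the theorem.
\end{proof}

\section{Fixed points, a continued fraction, and a bijection}
\label{more}

Let $\fix\si$ count the fixed points of $\si$, and put
$$
I_n(q,t,u)=\sum_{\si\in\Av_n(321)}q^{\inv\si}t^{\lrm\si}u^{\fix\si}.
$$
The strongest form of the recursion in~\cite{ceks} needs only one more
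observation.

\begin{thm}[\cite{ceks}]
For $n\ge1$,
\begin{align*}
I_n(q,t,u)={}&tuI_{n-1}(q,t,u)\\
&+\sum_{k=0}^{n-2}q^{k+1}I_k(q,t)
\bigl[I_{n-k-1}(q,t,u)-t(u-1)I_{n-k-2}(q,t,u)\bigr].
\end{align*}
\end{thm}

\begin{proof}
A fixed point has as many larger entries to its left as smaller entries to its
right. In a $321$-avoiding permutation both numbers must then be zero,
by~\eqref{middle}. So the only indecomposable $321$-avoiding permutation with a
fixed point is $1$. Let $F_u$ be the series $F$ with the extra factor
$u^{\fix\si}$ in each weight. The splitting that gave~\eqref{key} now gives
$F_u=1+\bigl(xG+x(u-1)\bigr)F_u$. In other words, the series
$E=F_u-1-x(u-1)F_u$ equals $xGF_u$. Multiplying $G=1+qyHG$ by $xF_u$ yields
$E=xF_u+qyHE$. Set $x=tz$, $y=z$ and compare coefficients of $z^n$.
\end{proof}

Next, write~\eqref{key} as $F(x,y)=1/(1-xF(qy,x))$ and iterate. The first
argument of $F$ runs through $x,qy,qx,q^2y,q^2x,\ldots$, which proves the
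following expansion.

\begin{cor}[\cite{ceks}]
We have
$$
\sum_{n\ge0}I_n(q,t)z^n=
\frac{1|}{|1}-\frac{tz|}{|1}-\frac{qz|}{|1}-\frac{tqz|}{|1}
-\frac{q^2z|}{|1}-\frac{tq^2z|}{|1}-\cdots.
$$
\end{cor}

We close by turning the proof of Theorem~\ref{main} into an explicit bijection.
The permutations in $\Av_n(321)$ that begin with $1$ account for the term
$tI_{n-1}(q,t)$. Let $\si$ be one of the others. Write $\gamma\oplus\rho$ for
$\gamma$ followed by $\rho$, with the entries of $\rho$ increased by the length
of $\gamma$. Split
$$
\si=\gamma\oplus\rho
\qquad\text{and}\qquad
B(\gamma)=\delta\oplus\epsilon
$$
with $\gamma$ and $\delta$ indecomposable, let $k+1$ be the length of $\delta$,
and put
$$
\alpha=R(B(R(\delta)))
\qquad\text{and}\qquad
\pi=B^{-1}(\epsilon)\oplus\rho.
$$
Since $R$ preserves indecomposability, each step is defined and reversible. So
$\si\mapsto(\alpha,\pi)$ is a bijection onto the union of the sets
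$\Av_k(321)\times\Av_{n-k-1}(321)$ for $0\le k\le n-2$. Lemma~\ref{bubble},
applied to $R(\delta)$, gives $\inv\delta=\inv\alpha+\lrm\alpha$ and
$\rlm\delta=k+1-\lrm\alpha$. Applying it also to $\gamma$ and
$B^{-1}(\epsilon)$, we get
\begin{align*}
\inv\si-\inv\pi&=\inv\delta+\rlm\delta=\inv\alpha+k+1,\\
\lrm\si-\lrm\pi&=k+1-\rlm\delta=\lrm\alpha,
\end{align*}
exactly as the sum in Theorem~\ref{main} requires.

\end{document}
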